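\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{bm,cite,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\DoF}{DoF}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\h}{\bm{h}}
\newcommand{\g}{\bm{g}}
\newcommand{\e}{\bm{e}}
\newcommand{\trans}{\mathrm{T}}
\newcommand{\Fro}{\mathrm{F}}

\begin{document}
\title{The Feedback Cost of the Degrees of Freedom of Network MIMO With Distributed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ transmitters (TXs) that share the messages of $K$ receivers (RXs) but not their channel state information (CSI). Each RX describes its channel over a separate link to each TX, and all the links together carry $\gamma\log P$ bits per fading block at SNR $P$. De Kerret and Gesbert showed that Zero Forcing (ZF) then achieves about $\gamma^{1/3}$ Degrees of Freedom (DoFs), whereas the same budget buys about $\gamma^{1/2}$ DoFs when the CSI is centralized. We study how much of this loss is unavoidable when arbitrary quantizers and codes are allowed. First, we prove that all $K$ DoFs are achievable if and only if $\gamma\geq K(K-1)^2$. Second, we show that the cubic cost disappears once a logarithmic factor in the DoFs is given up. A new scheme, \emph{tree alignment}, achieves $K/(\lceil\log_2K\rceil+1)$ DoFs although each channel matrix is reported to at most $\lceil\log_2K\rceil$ TXs, and only after it has become outdated. Together with a converse, this shows that for every $\gamma\geq K$ the optimal number of DoFs is $\min\{K,\sqrt\gamma\}$ up to a polylogarithmic factor. The optimal exponent with distributed CSI is therefore $1/2$, as with centralized CSI.
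\end{abstract}

\section{Introduction}

In network MIMO, several transmitters (TXs) hold the messages of all the receivers (RXs) and serve them jointly \cite{Gesbert2010}. If the TXs also hold a common channel estimate, they form a broadcast channel. Zero Forcing (ZF) then achieves $K$ Degrees of Freedom (DoFs) with $(K-1)\log P$ feedback bits from each of the $K$ RXs \cite{Jindal2006}, so the feedback is quadratic in the number of DoFs.

De Kerret and Gesbert \cite{dKG2012} studied the case where every TX must act on its own channel state information (CSI), which they called the distributed CSI (DCSI) MIMO channel. With ZF, each channel vector must now be delivered to every active TX, or to all but one with their Active-Passive ZF. The feedback becomes cubic in the number of DoFs. Their analysis concerns ZF only. In \cite{dKG2014} they reduced the feedback by exploiting pathloss, and left two questions open: what is the smallest CSI allocation that preserves all the DoFs, and are there better schemes than ZF for distributed CSI?

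The strongest later result we know of is due to Bazco-Nogueras \emph{et al.} \cite{Bazco2020}. When TX~$j$ sees every channel matrix with error variance $P^{-\alpha^{(j)}}$, they deduce from \cite{DJ2016} the upper bound $1+(K-1)\max_j\alpha^{(j)}$. They attain it in a weak-CSI regime by retransmitting interference, and so improve on ZF. We know of no earlier scheme that improves the cubic law, and of no converse that shows a cubic amount of feedback to be necessary.

This paper answers the question \emph{``How many feedback bits does a given number of DoFs cost when the CSI is distributed?''} Let $\gamma\log P$ be the number of bits per block, summed over all the feedback links. For Rayleigh block fading with any block length, we show the following.
\begin{itemize}
\item All $K$ DoFs are achievable if and only if $\gamma\geq K(K-1)^2$. For this target, Active-Passive ZF is exactly optimal among all quantizers and codes.
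\item If each channel matrix may be reported to $m$ TXs, which change from block to block, then $K^{m/(m+1)}/(m+1)$ DoFs are achievable. With $m=\lceil\log K\rceil$, we achieve $K/(m+1)$ DoFs, which is optimal for this $m$ up to a constant factor.
\item For $\gamma\geq K$, the optimal number of DoFs is $\min\{K,\sqrt\gamma\}$ up to a polylogarithmic factor, compared with $\min\{K,\gamma^{1/3}\}$ for ZF.
\end{itemize}

Several ingredients are borrowed. Serving the users in phases, each of which resolves the interference of the previous one, is the idea of Maddah-Ali and Tse \cite{MAT2012}, and Proposition~\ref{prop:few} adapts their weighted-sum converse. Retrospective alignment with separate TXs began with \cite{Maleki2010}. Castanheira \emph{et al.} \cite{Castanheira2017} used it to obtain order $\sqrt K$ DoFs in the interference channel, the same order as our case $m=1$. Matching channel matrices that differ by signs is ergodic alignment \cite{Nazer2012}, which was applied to delayed feedback in \cite{Kang2013}. The new element of our scheme is a recursion in which each matching has to be known to very few TXs. Our converses use conditionally independent copies, a standard tool for entropy inequalities (see, e.g., \cite{Tao2010}).

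\emph{Notations:} Logarithms are in base $2$, $[K]\triangleq\{1,\ldots,K\}$, and $\e_i$ is the $i$th unit column vector. Channel vectors are row vectors. A \emph{standard Gaussian} array has i.i.d.\ circularly symmetric complex Gaussian entries of unit variance. Entropy is denoted by $\Ent(\cdot)$. A symbol written without its block index stands for the whole sequence.

\section{System Model}

\subsection{Multicell MIMO}
There are $K\geq2$ TXs and $K$ RXs, all with one antenna. A code spans $n$ fading blocks of $T\geq1$ channel uses. In block $t$, RX~$i$ receives
\begin{equation}
\bm y_i(t)=\h_i(t)\bX(t)+\bm\eta_i(t)\in\mathbb C^{1\times T},
\end{equation}
where row $j$ of $\bX(t)\in\mathbb C^{K\times T}$ is sent by TX~$j$ and $\h_i(t)$ is row $i$ of $\bH(t)\in\mathbb C^{K\times K}$. The channels and noises are standard Gaussian and mutually independent across blocks. The power constraint is $\sum_t\E\|\bX(t)\|_\Fro^2\leq nTP$.

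The messages $W=(W_1,\ldots,W_K)$ are independent and uniform, with rates $R_i$ per channel use. As in \cite{Bazco2020,MAT2012}, the RXs know the channel matrices by the time they decode. Proposition~\ref{prop:local} removes this assumption for $T\geq K^2$.

\subsection{Distributed CSI}
At the start of block $t$, RX~$i$ sends to TX~$j$ a symbol $F_{ij}(t)$ from a finite set $\mathcal F_{ij}(t)$. It is an arbitrary function of $\h_i(1),\ldots,\h_i(t)$. The total feedback per block is
\begin{equation}
B\triangleq\frac1n\sum_{i,j,t}\log|\mathcal F_{ij}(t)|.
\end{equation}
This is the count of \cite{dKG2012}, except that the quantizers are arbitrary and the allocation may vary over time.

\subsection{Distributed Precoding}
Row $j$ of $\bX(t)$ is an arbitrary function of $W$ and of the feedback received by TX~$j$ up to block $t$. The TXs exchange no CSI. Let $C(P,B)$ be the supremum of the sum rates achievable with vanishing error probability and at most $B$ feedback bits per block. The optimal number of DoFs for the total feedback scaling $\gamma$ is
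\begin{equation}
\DoF(K,\gamma)\triangleq\lim_{\gamma'\downarrow\gamma}\;\limsup_{P\to\infty}\frac{C(P,\gamma'\log P)}{\log P}\leq K.
\end{equation}

\section{Review of the Results With Zero Forcing}

In Active-Passive ZF with $k$ active TXs, one TX uses fixed coefficients and needs no CSI. The other $k-1$ complete each beamformer so that it vanishes at the $k-1$ unintended RXs. For $k$ DoFs, each of them needs $k$ channel directions at $(k-1)\log P$ bits per direction. The optimization over $k\leq K$ in \cite[Section~VII]{dKG2012} gives
\begin{equation}\label{eq:apzf}
\DoF^{\mathrm{APZF}}=\begin{cases}
\gamma/(k-1)^2,&(k-1)^3\leq\gamma\leq k(k-1)^2,\\
k,&k(k-1)^2\leq\gamma\leq k^3.
\end{cases}
\end{equation}
For $\gamma\leq K^3$ this is within one of $\gamma^{1/3}$. With centralized CSI, $k$ DoFs cost only $\gamma=k(k-1)$ \cite{Jindal2006}.

\section{Feedback Needed for the Maximal Number of DoFs}

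We first show that \eqref{eq:apzf} cannot be improved when no DoF may be lost.

\begin{theorem}\label{thm:full}
$\DoF(K,\gamma)=K$ if and only if $\gamma\geq K(K-1)^2$.
\end{theorem}
\begin{IEEEproof}
Sufficiency is \eqref{eq:apzf}. Necessity is proved in Appendix~\ref{app:full}.
\end{IEEEproof}

The idea is as follows. Change the channel of one RX in $K$ steps, in such a way that TX~$l$ cannot notice step $l$. In a scheme with $K$ DoFs, the signal of one TX essentially fixes the whole transmission of a stream. Each step therefore multiplies that stream by an explicit factor. Two sequences of steps with the same endpoints must have the same product of factors, and this forces them to pass through the same channel directions. The $K$ TXs together can thus miss at most the equivalent of one description of the direction.

\section{Tree Alignment in the DCSI-MIMO Channel}\label{sec:tree}

We now build a scheme in which almost all the TXs never learn a given channel matrix. It has two integer parameters, $m\geq1$ and $b\geq2$. We describe it for $T=1$. For larger $T$, one runs $T$ copies with independent data and the same feedback. We write $\hat\bH$ for the quantized channel, whose law is invariant under sign changes of its entries. The quantizer is specified in Appendix~\ref{app:tree}.

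\subsection{Packets and Bursts}
Let $p_\ell\triangleq K^{\ell+1}$ and $n_\ell\triangleq(bK)^\ell$. A \emph{packet} of level $\ell$ is a vector $\bm x\in\mathbb C^{p_\ell}$ together with a \emph{label} $(\bA_1,\ldots,\bA_K)$, where $\bA_i\in\mathbb C^{n_\ell\times p_\ell}$. The label means that RX~$i$ \emph{wants} $\bA_i\bm x$. A packet of level $0$ consists of one fresh data symbol per RX, with $\bA_i=\e_i^\trans$. The ratio $p_\ell/n_\ell=Kb^{-\ell}$ decreases with $\ell$, so a packet of high level can simply be broadcast.

A \emph{burst} of level $\ell$ carries $K$ packets $\bm x^1,\ldots,\bm x^K$ of level $\ell-1$. Packet $\bm x^j$ and its label $(\bA_i^j)_i$ need only be known to TX~$j$. The burst occupies $Kn_{\ell-1}(b-1)$ blocks, indexed by
\[
(r,\nu,u)\in[K]\times[n_{\ell-1}]\times[b-1].
\]
In block $(r,\nu,u)$, TX~$j$ sends entry $\nu$ of $\bA^j_{j+r}\bm x^j$, with TX and RX indices taken modulo $K$.

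Let $\bm z\in\mathbb C^{p_\ell}$ be the concatenation of $\bm x^1,\ldots,\bm x^K$. Up to a power normalization, the transmitted vector is $\bB_{r\nu}\bm z$. The matrix $\bB_{r\nu}\in\mathbb C^{K\times p_\ell}$ is determined by the $K$ labels and does not depend on $u$. From these $K$ packets, RX~$i$ wants exactly the numbers
\begin{equation}\label{eq:wanted}
\e_{i-r}^\trans\bB_{r\nu}\bm z,\qquad r\in[K],\ \nu\in[n_{\ell-1}].
\end{equation}

\subsection{Merging Bursts at One Transmitter}
Suppose that many bursts have been sent, and that one TX knows their packets and their quantized channels. Among the bursts with any given $K$-tuple of labels, it assigns the \emph{classes} $\beta=1,\ldots,b$ cyclically, in order of transmission. For a burst of class $\beta$, it sets
\begin{equation}
\bC_{r\nu u}\triangleq\begin{cases}
\hat\bH_{r\nu u}\text{ with the entries }(i,i-r),\ i\in[K],\text{ negated},&u=\beta,\\
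\hat\bH_{r\nu u},&u\neq\beta.
\end{cases}
\end{equation}
The \emph{signature} of the burst consists of its $K$ labels and of all the matrices $\bC_{r\nu u}$.

A \emph{group} is a set of $b$ bursts $\bm z^1,\ldots,\bm z^b$, of classes $1,\ldots,b$, with the same signature. The TX replaces a group by the single packet
\begin{equation}
\bm x\triangleq\bm z^1+\cdots+\bm z^b.
\end{equation}
In its label, $\bA_i$ has the rows
\begin{equation}\label{eq:label}
\e_{i-r}^\trans\bB_{r\nu}\quad\text{and}\quad\e_i^\trans\bC_{r\nu u}\bB_{r\nu},\ u\in[b-1],
\end{equation}
for all $(r,\nu)$. These are $bKn_{\ell-1}=n_\ell$ rows, so $\bm x$ is a packet of level $\ell$.

\begin{lemma}\label{lem:merge}
Neglect the noise and the quantization error, and let the entries of the $\bC_{r\nu u}$ be nonzero. From $\bA_i\bm x$ and its own observations, RX~$i$ can compute everything it wants from the $bK$ packets in the group.
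\end{lemma}
\begin{IEEEproof}
Fix $(r,\nu,u)$, and let $y_i^\beta$ be the observation of RX~$i$ in this block of burst $\beta$. Its channel is row $i$ of $\bC_{r\nu u}$, except in burst $\beta=u$, where entry $i-r$ is negated. Hence
\begin{equation}\label{eq:decode}
\sum_{\beta=1}^by_i^\beta=\e_i^\trans\bC_{r\nu u}\bB_{r\nu}\bm x-2\{\bC_{r\nu u}\}_{i,i-r}\;\e_{i-r}^\trans\bB_{r\nu}\bm z^u.
\end{equation}
The first term on the right is an entry of $\bA_i\bm x$. This gives \eqref{eq:wanted} for $\bm z^1,\ldots,\bm z^{b-1}$. Subtracting these values from $\e_{i-r}^\trans\bB_{r\nu}\bm x$, which is also an entry of $\bA_i\bm x$, gives \eqref{eq:wanted} for $\bm z^b$.
\end{IEEEproof}

Merging divides the total size of the packets by $b$ and leaves the number of values wanted by each RX unchanged. The new packet is known only to the TX that formed it. This is enough, because a burst of the next level needs each packet at just one TX.

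\subsection{Arranging the Transmitters in a Tree}
Take a complete $K$-ary tree with its root at level $m$ and its leaves at level $0$. Every node is \emph{owned} by a TX. The $j$th child of any node is owned by TX~$j$, and the owner of the root is arbitrary. A node of level $\ell$ produces $N_\ell\triangleq Nb^{m-\ell}$ packets of level $\ell$, where $N$ is large. One \emph{frame} proceeds as follows.
\begin{enumerate}
\item Each leaf produces $N_0$ packets of fresh data.
\item For $\ell=1,\ldots,m$, each node of level $\ell$ in turn is given $N_{\ell-1}$ bursts. Its $k$th burst carries the $k$th packet of each child. The channels of these blocks are reported only to the owners of the node and of its ancestors.
\item The owner of the node forms as many disjoint groups as possible, by a fixed rule, and discards the remaining bursts. It pads its output to $N_\ell$ packets with zero packets that have zero labels.
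\item After level $m$, the owner of the root sends the entries of its $N$ packets, one per block, while the other TXs are silent.
\end{enumerate}
The owner of a node knows all the data and all the quantized channels of its subtree. It can therefore reproduce every packet, label and group in that subtree, so the scheme is feasible. The RXs decode from the root downwards by Lemma~\ref{lem:merge}.

A frame contains $M\triangleq N(bK)^m$ data symbols per RX. Level $\ell$ takes
\[
K^{m-\ell}N_{\ell-1}\cdot Kn_{\ell-1}(b-1)=(b-1)M
\]
blocks, and the last step takes $Np_m=MKb^{-m}$ blocks. This leads to our main result.

\begin{theorem}\label{thm:tree}
For all integers $m\geq1$ and $b\geq2$,
\begin{equation}\label{eq:tree}
\DoF(K,mK^2)\geq\frac{K}{m(b-1)+Kb^{-m}}.
\end{equation}
This is achieved while reporting each channel matrix to at most $m$ TXs, according to a schedule fixed in advance, and with any fixed feedback delay.
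\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:tree} controls the noise, the quantization error and the discarded bursts.
\end{IEEEproof}

\begin{corollary}\label{cor:m}
Reporting each channel matrix to at most $m$ TXs achieves $K^{m/(m+1)}/(m+1)$ DoFs. For $m=\lceil\log K\rceil$, it achieves $K/(m+1)$ DoFs.
\end{corollary}
\begin{IEEEproof}
Take $b=\lceil K^{1/(m+1)}\rceil$ and $b=2$, respectively.
\end{IEEEproof}

\subsection{Discussion of the Results}
If the ownership of the root rotates over the frames, each feedback link carries on average at most $m\log P+O(1)$ bits per block. For $m=\lceil\log K\rceil$, this is the budget of a CSI scaling coefficient $\alpha=m/(K-1)$ in \cite{dKG2012}. If it is spent on coarse estimates of every block, the bound $1+(K-1)\alpha$ of \cite{Bazco2020} allows $m+1$ DoFs. Spent on fine estimates of a few blocks, it gives $K/(m+1)$.

For long blocks, the RXs need not be given the channels of the other users.

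\begin{proposition}\label{prop:local}
If each RX knows only its own channel, Theorem~\ref{thm:tree} holds with $m(b-1)$ replaced by $m(b-1)(1+K^2/T)$. For $T\geq K^2$, the loss is at most a factor of two.
\end{proposition}
\begin{IEEEproof}
The decoder in Appendix~\ref{app:tree} uses only its own channel and the reports on the $m(b-1)M$ blocks of the bursts. The owner of the root knows all these reports, which take $K^2\log P+O(1)$ bits per block. It sends them as a common message at rate $\log P-O(1)$ per channel use, coding over many frames. This adds $(1+o(1))\,m(b-1)MK^2/T$ blocks per frame.
\end{IEEEproof}

The logarithmic loss in Corollary~\ref{cor:m} cannot be avoided when each matrix goes to few TXs, even with instantaneous feedback.

\begin{proposition}\label{prop:few}
Suppose that for each $t$ there is a fixed set of $m<K$ TXs outside of which no input in block $t$ depends on $\bH(t)$. Then, whatever the amount of feedback, the number of DoFs is at most $4K/\log(K/m)$.
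\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:few}.
\end{IEEEproof}

Thus, for fixed $\epsilon>0$ and $\lceil\log K\rceil\leq m\leq K^{1-\epsilon}$, reporting each matrix to $m$ TXs yields $\Theta(K/\log K)$ DoFs.

\section{Optimal DoFs under a Total Feedback Constraint}

It remains to bound the number of DoFs for an arbitrary use of the feedback bits.

\begin{theorem}\label{thm:conv}
For all $K$, $T$ and $\gamma$,
\begin{equation}
\DoF(K,\gamma)\leq\sqrt{6(\gamma+2K)}+2.
\end{equation}
The bound holds even if every TX overhears all the feedback.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Let $\gamma\geq K$ and $\mu\triangleq\min\{K,\sqrt\gamma\}$. Then
\begin{equation}
\frac{\mu}{2(\log 4\mu)^{3/2}}\leq\DoF(K,\gamma)\leq7\mu.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:conv} and $\DoF\leq K$. For the lower bound, let $m=\lceil\log\mu\rceil$ and activate $K'=\lfloor\mu/\sqrt m\rfloor\geq\mu/(2\sqrt m)$ TXs and RXs. Then $mK'^2\leq\gamma$ and $K'2^{-m}\leq1$. Theorem~\ref{thm:tree} with $b=2$ gives $K'/(m+1)$ DoFs, the case $K'=1$ being trivial. Finally, $m+1\leq\log4\mu$.
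\end{IEEEproof}

In other words, in a large enough network $D$ DoFs can be obtained with $O(D^2\log^3D)\log P$ feedback bits, while ZF needs about $D^3\log P$. Since Theorem~\ref{thm:conv} also covers centralized CSI, distributing the CSI costs at most a polylogarithmic factor in the number of DoFs for every $\gamma\geq K$.

\section{Conclusion}

Achieving all $K$ DoFs of the DCSI-MIMO channel requires exactly $K(K-1)^2\log P$ feedback bits to first order. This cubic cost is not needed for joint transmission in general: $K^2\lceil\log K\rceil\log P$ bits already give about $K/\log K$ DoFs, and the optimal number of DoFs grows with exponent $1/2$ in the total feedback.

The gain is asymptotic. Tree alignment has the very long frames of ergodic alignment, and at equal total feedback the second bound of Corollary~\ref{cor:m} overtakes \eqref{eq:apzf} only for $K$ of order $10^5$. We also leave open whether the polylogarithmic gap in Corollary~\ref{cor:main} can be closed, and whether a fixed fraction of the $K$ DoFs is achievable with $K^{3-\epsilon}\log P$ bits.

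\appendices

\section{Some Results on Noisy Linear Combinations}\label{app:tools}

Fix a code. Let $\Omega$ be a collection of random variables, independent of $W$, that contains the channels, the feedback and the auxiliary variables introduced in each proof. A \emph{signal} is a sequence $\xi(t)\in\mathbb C^{1\times T}$ that is a function of $(W,\Omega)$. We write $[\xi]$ for $\xi$ plus standard Gaussian noise, drawn afresh for each signal. For a subset $U$ of the messages, let
\[
J_U(\xi\,|\,\xi_1,\ldots,\xi_r)\triangleq I\big(W;[\xi]\,\big|\,[\xi_1],\ldots,[\xi_r],U,\Omega\big).
\]
Several signals may stand before the bar, and the chain rule applies. This quantity is a conditional differential entropy of $[\xi]$ minus that of the noise. It therefore does not increase when signals are added after the bar or messages are added to $U$. In the converse proofs, the constants in $O(\cdot)$ depend only on $K$ and $T$.

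\begin{lemma}\label{lem:lin}
Let $P\geq1$ and $\xi=\bm v\bX$, where $\bX$ satisfies the power constraint and $\bm v(t)$ is a function of $\Omega$ with $\E\|\bm v(t)\|^2\leq K^2$. Suppose that $\xi(t)=\sum_lc_l(t)\xi_l(t)$, where $\bm c(t)$ is a function of $\Omega$. Set $\|\bm c(t)\|=\infty$ whenever no such relation is assumed. Then
\[
J_U(\xi\,|\,\xi_1,\ldots,\xi_r)\leq T\sum_t\E\min\big\{\log P,\ \log(1+\|\bm c(t)\|^2)\big\}+O(n).
\]
In particular, $J_U(\xi)\leq nT\log P+O(n)$.
\end{lemma}
\begin{IEEEproof}
Condition on $\Omega$, and let $P_t\triangleq\E[\|\bX(t)\|_\Fro^2\,|\,\Omega]$. Each entry of $[\xi](t)-\sum_lc_l(t)[\xi_l](t)$ has variance $1+\|\bm c(t)\|^2$. Each entry of $[\xi](t)$ has second moment at most
\[
1+\|\bm v(t)\|^2P_t\leq P\,(1+\|\bm v(t)\|^2)(1+P_t/P).
\]
Apply the Gaussian entropy bound to each entry with the smaller of the two values. By Jensen's inequality, the last two factors contribute $O(n)$ in total.
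\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:full}}\label{app:full}

Assume $\DoF(K,\gamma)=K$. There is then a sequence of codes with $P\to\infty$, vanishing error probability, $B\leq(\gamma+o(1))\log P$ and $\sum_iR_i\geq(K-o(1))\log P$. It suffices to show, for each RX~$a$, that
\begin{equation}\label{eq:goal}
\sum_{l=1}^K\Ent(F_{al})\geq\big((K-1)^2-o(1)\big)\,n\log P.
\end{equation}

By Fano's inequality and Lemma~\ref{lem:lin}, both $I(W_i;\bm y_i|\bH)$ and $I(W;\bm y_i|\bH)$ equal $(1+o(1))nT\log P$ for every $i$. Hence $I(W;\bm y_i|W_i,\bH)=o(n\log P)$. Fix $k\neq a$, and let $U$ contain all the messages except $W_k$. Then
\begin{equation}\label{eq:clean}
J_U(\h_i\bX)=o(n\log P)\quad(i\neq k),\qquad J_U(\h_k\bX)\geq(1-o(1))\,nT\log P.
\end{equation}

\textbf{Two paths with the same endpoints:}
For $\h=(h_1,\ldots,h_K)$, call $(h_2/h_1,\ldots,h_K/h_1)$ its direction. Let $V(t)$ be the direction of $\h_a(t)$, rounded to a grid of step $P^{-1/2}$ in each real coordinate, or an overflow symbol if its norm exceeds $\log P$. The alphabet of $V(t)$ has size $P^{K-1+o(1)}$. The direction has a bounded density, so
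\begin{equation}\label{eq:HV}
\Ent(V)\geq(K-1-o(1))\,n\log P.
\end{equation}
Define the state $S\triangleq(V,F_{a1},\ldots,F_{aK})$. It is a function of the sequence $\h_a$ with finitely many values.

Let $S^0,\ldots,S^K$ be a Markov chain in which $S^0$ has the law of $S$, and $S^l$ is drawn from the law of $S$ conditioned on having the same component $F_{al}$ as $S^{l-1}$. Let $\tilde S^0,\ldots,\tilde S^K$ be a conditionally independent copy of this chain given $(S^0,S^K)$. Draw channel sequences $\h^l$ and $\tilde\h^l$ from the law of $\h_a$ given $S=S^l$ and $S=\tilde S^l$, respectively, taking $\tilde\h^0=\h^0$ and $\tilde\h^K=\h^K$. All this is done independently of $W$ and of the other rows of $\bH$.

Replacing $\h_a$ by any one of these sequences gives a network with the original distribution, so \eqref{eq:clean} holds in each of these networks. Let $\bX^l$ be the input when row $a$ is $\h^l$. TX~$l$ receives the same feedback under $\h^{l-1}$ and $\h^l$. Hence $\bX^{l-1}$ and $\bX^l$ have the same $l$th row. The same holds along the second path.

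\textbf{A polynomial that must be small:}
Call \emph{interference signals} the noiseless outputs at the RXs $i\neq k$ in all these networks. Write $\xi\equiv\xi'$ if $\xi-\xi'$ is a linear combination of interference signals whose coefficients are functions of $\Omega$ with $\E\log(1+\|\bm c(t)\|^2)=O(1)$. This relation is preserved by addition, and by multiplication by a fixed polynomial in components of $\Omega$ with standard Gaussian marginals.

In each block, the rows $\h_i$, $i\notin\{a,k\}$, have a uniformly distributed two-dimensional null space. Using extra randomness, choose a basis $\bm p,\bm q$ of it such that $(\bm p,\bm q)$ is standard Gaussian and independent of the two paths. The column vector
\[
\bm v(\h)\triangleq(\h\bm p)\bm q-(\h\bm q)\bm p
\]
is annihilated by $\h$ and by these rows. When row $a$ is $\h$, column $k$ of $\bH^{-1}$ is therefore $\bm v(\h)/(\h_k\bm v(\h))$. Since $\bX=\bH^{-1}(\bH\bX)$ and $\E\log(1+\|\bH^{-1}\|_\Fro^2)<\infty$, row $j$ of $\bX^l$ is $\equiv v_j(\h^l)\sigma^l$, where $\sigma^l\triangleq\h_k\bX^l/(\h_k\bm v(\h^l))$. The equality of the $l$th rows gives $v_l(\h^{l-1})\sigma^{l-1}\equiv v_l(\h^l)\sigma^l$, and so
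\[
\sigma^0\prod_{l=1}^Kv_l(\h^{l-1})\equiv\sigma^K\prod_{l=1}^Kv_l(\h^l).
\]
The second path gives the same relation with $\tilde\h$ in place of $\h$, and with the same $\sigma^0$ and $\sigma^K$. Eliminating $\sigma^K$ yields $Q\,\h_k\bX^0\equiv0$, where
\begin{equation}\label{eq:Q}
Q\triangleq\prod_{l=1}^Kv_l(\h^{l-1})\,v_l(\tilde\h^l)-\prod_{l=1}^Kv_l(\h^l)\,v_l(\tilde\h^{l-1}).
\end{equation}
Apply Lemma~\ref{lem:lin} to $\h_k\bX^0$ given the interference signals. With \eqref{eq:clean} and the chain rule, we obtain
\begin{equation}\label{eq:Qsmall}
\frac1n\sum_t\E\min\big\{\log P,\ \log(1+|Q(t)|^{-2})\big\}\geq(1-o(1))\log P.
\end{equation}
Now evaluate all the variables at a uniformly random block. Call a random variable $\zeta$ \emph{negligible} if $\Pr\{|\zeta|^2>P^{\epsilon-1}\}\to0$ for every $\epsilon>0$. By \eqref{eq:Qsmall}, $Q$ is negligible.

\textbf{The two paths have the same directions:}
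The quantity $Q$ is a polynomial of fixed degree in $(\bm p,\bm q)$, with coefficients independent of $(\bm p,\bm q)$. Consider the polynomials $f$ of at most that degree whose largest coefficient has modulus one. They form a compact set, and each is almost surely nonzero at $(\bm p,\bm q)$. Thus $\sup_f\Pr\{|f(\bm p,\bm q)|\leq\delta\}\to0$ as $\delta\to0$. It follows that every coefficient of $Q$ is negligible.

Substitute $p_j=x_j$ and $q_j=jx_j$. The resulting polynomial in $x_1,\ldots,x_K$ again has negligible coefficients, and
\[
v_l(\h)=x_lL_l(\h),\qquad L_l(\h)\triangleq\sum_j(l-j)h_jx_j.
\]
Remove the common factor $(x_1\cdots x_K)^2$ from \eqref{eq:Q}, and consider the monomial $x_c^{2K-2}x_d^2$ for $d\neq c$. The form $L_c$ does not contain $x_c$. So $x_c$ must come from all the factors with $l\neq c$, and $x_d$ from the two factors with $l=c$. Up to a nonzero constant, the coefficient of this monomial is
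\begin{equation}\label{eq:coef}
h_d^{c-1}\tilde h_d^{c}\prod_{l\neq c}h_c^{l-1}\tilde h_c^{l}\;-\;h_d^{c}\tilde h_d^{c-1}\prod_{l\neq c}h_c^{l}\tilde h_c^{l-1},
\end{equation}
where superscripts are path indices. Each entry here is standard Gaussian, so multiplying or dividing by it preserves negligibility.

Put $\rho_j^l\triangleq\tilde h_j^l/h_j^l$, and divide \eqref{eq:coef} by its second product. Since $\rho_c^0=\rho_c^K=1$, the product over $l\neq c$ telescopes, and we find that
\[
\frac{\rho_d^c}{\rho_d^{c-1}}\prod_{l\neq c}\frac{\rho_c^l}{\rho_c^{l-1}}-1
=\frac{\rho_d^c/\rho_c^c}{\rho_d^{c-1}/\rho_c^{c-1}}-1
\]
is negligible. By induction on $c$, starting from $\rho^0_j=1$, the variables $\rho_d^c/\rho_{d'}^c-1$ are negligible for all $c,d,d'$. Hence the directions of $\h^l$ and $\tilde\h^l$ differ by a negligible amount, for every $l$.

\textbf{Counting entropy:}
Let $V^l$ and $\tilde V^l$ be the first components of $S^l$ and $\tilde S^l$, and fix $\epsilon>0$. At a random block, with probability $1-o(1)$, $V^l(t)$ is one of $O(P^{\epsilon(K-1)})$ grid points determined by $\tilde V^l(t)$. Since $\epsilon$ is arbitrary, Fano's inequality for lists gives $\Ent(V^l|\tilde V^l)=o(n\log P)$. By conditional independence,
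\[
\Ent(V^l|S^0,S^K)=\Ent(V^l|S^0,S^K,\tilde V^l)=o(n\log P).
\]
Therefore
\begin{align*}
\sum_{l=1}^K\big(\Ent(S)-\Ent(F_{al})\big)&=\Ent(S^1,\ldots,S^K|S^0)\\
&\leq\Ent(S^K)+\sum_{l=1}^{K-1}\Ent(S^l|S^0,S^K)\\
&\leq\Ent(S)+(K-1)\big(\Ent(S)-\Ent(V)\big)+o(n\log P).
\end{align*}
The terms $\Ent(S)$ cancel, and \eqref{eq:HV} gives \eqref{eq:goal}. Summing over $a$ proves $\gamma\geq K(K-1)^2$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:tree}}\label{app:tree}

Fix $\delta\in(0,1)$. In this appendix, constants may depend on $K,m,b,\delta$, but not on $P$ or $N$. The data symbols are i.i.d.\ standard Gaussian.

\textbf{Feedback:}
Each RX rounds the real and imaginary parts of each channel coefficient to the nearest multiple of $P^{-1/2}$. The coefficient is \emph{regular} if the result has modulus in $[\delta,1/\delta]$. The RX reports the rounded value in that case, and a special symbol otherwise. This takes $\log P+O(1)$ bits per coefficient. A node of level $\ell\geq1$ has $m-\ell$ ancestors, so each matrix goes to at most $m$ TXs and $B\leq mK^2\log P+O(1)$. Only reports on earlier blocks are used, and interleaving frames accommodates any fixed delay. Bursts containing an irregular coefficient are discarded before groups are formed.

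\textbf{Power and accuracy:}
By \eqref{eq:label} and induction, the entries of all labels are bounded by a constant. Each entry of a packet is a sum of at most $b^m$ data symbols. Hence, given the channels, all transmitted vectors have second moment at most a constant $c_1$. We scale them by $\sqrt{P/(2c_1)}$, and the RXs undo this scaling.

Both the noise and the term $(\bH-\hat\bH)\bB_{r\nu}\bm z$ then have variance $O(1/P)$. An RX drops a root packet if any of its $p_m$ entries arrives over a coefficient of modulus below $\delta$. Otherwise it learns the packet with mean square error $O(1/P)$. In each use of Lemma~\ref{lem:merge}, a wanted value is a combination of a bounded number of known values. The coefficients are bounded because $|\{\bC_{r\nu u}\}_{i,i-r}|\geq\delta$ in \eqref{eq:decode}.

Call a data symbol \emph{lost} if its chain of packets ends in a discarded burst or in a root packet dropped by its RX. Whether this happens is determined by the reports and by the channel of that RX. After $m$ decoding steps, every symbol that is not lost is estimated with conditional mean square error at most $c_2/P$, for a constant $c_2$.

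\textbf{Fraction of lost symbols:}
The label of a merged packet is determined by the signature of its group. By induction, the number of possible signatures at each level is at most a finite number $\Sigma$, which depends on $P$ but not on $N$.

Fix a node of level $\ell$, and condition on the channels of its descendants. This fixes the labels and classes of its bursts, while their channels remain i.i.d. By sign symmetry, the array $(\bC_{r\nu u})$ has the same law in every class. Let $N_{\sigma\beta}$ be the number of regular bursts of signature $\sigma$ and class $\beta$. For fixed $\sigma$, these counts are binomial with a common success probability, and their numbers of trials differ by at most one. Hence
\[
\E|N_{\sigma\beta}-N_{\sigma\beta'}|\leq1+\sqrt{N_{\ell-1}}.
\]
The number of regular bursts left out of the groups is $\sum_{\sigma,\beta}(N_{\sigma\beta}-\min_{\beta'}N_{\sigma\beta'})$. Its mean is at most $\Sigma b^2(1+\sqrt{N_{\ell-1}})$, which is below $\delta N_{\ell-1}$ when $N=N(P)$ is large enough.

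The number of coefficients in a burst depends only on $K,m,b$. The probability that a burst is irregular therefore tends to zero as $P\to\infty$ and then $\delta\to0$. So does the probability that a root packet is dropped. There are $M/(Kn_{\ell-1})$ bursts of level $\ell$, each accounting for at most $Kn_{\ell-1}$ data symbols per RX. Each of the $N$ root packets accounts for at most $M/N$. Summing over the levels, the expected fraction of lost symbols is at most $\epsilon(\delta)$ for large $P$, where $\epsilon(\delta)\to0$ as $\delta\to0$.

\textbf{Rate:}
Successive frames are uses of a memoryless channel from the data vector $\bm s_i$ of RX~$i$ to its observations and channel knowledge, which we denote by $\mathcal O_i$. The other data act as noise. Since the entries of $\bm s_i$ are independent,
\[
I(\bm s_i;\mathcal O_i)\geq\sum_{k=1}^MI(s_{ik};\mathcal O_i)\geq(1-\epsilon(\delta))\,M\log(P/c_2)
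\]
for large $P$. Independent Gaussian codebooks across frames achieve these rates simultaneously. A frame has $M(m(b-1)+Kb^{-m})$ blocks. Letting $P\to\infty$ and then $\delta\to0$ gives \eqref{eq:tree}.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:few}}\label{app:few}

The bound exceeds $K$ when $K<3m$, so let $K\geq3m$. Put $f_k(U)\triangleq I(W;\bm y_1,\ldots,\bm y_k|U,\bH)$. We claim that for $m<k<k'\leq K$,
\begin{equation}\label{eq:ratio}
\frac{f_{k'}(U)}{k'-m}-\frac{f_k(U)}{k-m}\leq\frac{m}{k'-m}\,nT\log P+O(n).
\end{equation}

Let $U_t$ consist of $U$, the channels before block $t$, and the outputs of RXs $1,\ldots,k'$ before block $t$. By the chain rule and causality,
\[
f_r(U)\geq\sum_tI\big(\bX(t);\bm y_1(t),\ldots,\bm y_r(t)\,\big|\,U_t,\bH(t)\big),\qquad r\in\{k,k'\},
\]
with equality for $r=k'$. Rotate the $r$ outputs by a unitary matrix that depends only on the channels of the $m$ informed TXs, so that these TXs do not appear in the first $r-m$ rotated outputs. Those outputs see the input $\bX'(t)$ of the other TXs through a standard Gaussian matrix that is independent of $(\bX'(t),U_t)$.

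Let $\theta_t(j)$ be the information on $\bX'(t)$ in $j$ such outputs, given $U_t$ and their channels. The outputs and their channels are i.i.d.\ given $(\bX'(t),U_t)$, so $\theta_t$ is concave with $\theta_t(0)=0$. We have $f_k(U)\geq\sum_t\theta_t(k-m)$. Bounding the remaining $m$ outputs by Lemma~\ref{lem:lin} gives $f_{k'}(U)\leq\sum_t\theta_t(k'-m)+mnT\log P+O(n)$. Concavity now yields \eqref{eq:ratio}.

Let $L\triangleq\lfloor\log(K/m-1)\rfloor$, $k_0\triangleq0$, $k_l\triangleq m(1+2^l)$ for $l\in[L]$, and $U^l\triangleq(W_1,\ldots,W_{k_l})$. By Fano's inequality,
\[
nT\sum_{k_{l-1}<i\leq k_l}R_i\leq f_{k_l}(U^{l-1})-f_{k_l}(U^l)+o(n).
\]
Divide by $k_l-m=m2^l$ and sum over $l$. By \eqref{eq:ratio} and Lemma~\ref{lem:lin}, the right side is at most
\[
\Big(\frac32+\sum_{l\geq2}2^{-l}\Big)nT\log P+O(n)=2nT\log P+O(n).
\]
Averaged over all orderings of the RXs, the left side is $nT\frac{L+2}{2K}\sum_iR_i$. The number of DoFs is thus at most $4K/(L+2)$, and $L+2\geq\log(K/m)$.\hfill\IEEEQED

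\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

Let $F$ denote all the feedback. Then $\Ent(F)\leq nB$, and $\bX$ is a function of $(W,F)$. Fix an integer $s$ with $1\leq s\leq K/2$. Let $\g_1,\ldots,\g_{2s}$ be standard Gaussian channel sequences of virtual RXs, independent of everything else. We abbreviate the signal $\bm v\bX$ by $\bm v$. A quantity $J_U(\bm v|\bm v_1,\ldots,\bm v_r)$ depends only on the joint law of $(F,\bm v,\bm v_1,\ldots,\bm v_r)$.

Fix an RX~$i$, write $\h\triangleq\h_i$, and define
\[
\varphi_U(k)\triangleq J_U(\g_k|\g_{<k}),\qquad\psi_U(k)\triangleq J_U(\h|\g_{\leq k}),
\]
\[
\Phi_U\triangleq\sum_{k=s+1}^{2s}\varphi_U(k),\qquad\Psi_U\triangleq\sum_{k=s}^{2s-1}\psi_U(k).
\]

\begin{lemma}\label{lem:compare}
For every $U$,
\[
-nT\log P-T\,I(\h;F)-O(n)\leq\Psi_U-\Phi_U\leq nT\log P+O(n).
\]
\end{lemma}
\begin{IEEEproof}
\emph{Upper bound:} In each block, reflect $\g_k$ along $\h$ to get $\g'\triangleq\g_k-2(\g_k\h^{\mathrm H})\h/\|\h\|^2$. Then $(F,\g_{<k},\g')$ has the law of $(F,\g_{\leq k})$. Moreover, $\h=c(\g_k-\g')$ with $c=\|\h\|^2/(2\g_k\h^{\mathrm H})$, and $\E\log(1+2|c|^2)<\infty$. By Lemma~\ref{lem:lin},
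\[
\psi_U(k)\leq J_U(\g'|\g_{\leq k})+J_U(\h|\g_{\leq k},\g')\leq\varphi_U(k)+O(n).
\]
Sum over $k=s,\ldots,2s-1$ and use $\varphi_U(s)\leq nT\log P+O(n)$.

\emph{Lower bound:} Fix $k$ with $s<k\leq2s$. Let $\bG(t)$ have the rows $\g_1(t),\ldots,\g_k(t)$, and let $\Pi(t)$ be their span. Let $\h^\perp(t)$ be the component of $\h(t)$ orthogonal to $\Pi(t)$. Draw a sequence $\h'$ from the law of $\h$ given $(F,\Pi,\h^\perp)$, conditionally independently of everything else. Given $\Pi$, the sequence $\bG$ is independent of $(F,\h,\h')$. Hence $(F,\bG,\h')$ has the law of $(F,\bG,\h)$.

In each block, $\bm\Delta\triangleq\h'-\h=\sum_{l\leq k}c_l\g_l$ for some $\bm c$. Solve this equation for $\g_k$. One plus the squared norm of the resulting coefficients is
\[
\frac{2+\|\bm c\|^2}{|c_k|^2}\leq\frac{\|\bm c\|^2}{|c_k|^2}\,(1+2\|\bG\|_\Fro^2)(1+\|\bm\Delta\|^{-2}),
\]
because $\|\bm\Delta\|\leq\|\bm c\|\|\bG\|_\Fro$. Given $\Pi$, the law of $\bG(t)$ is invariant under left multiplication by unitary matrices, so $\bm c$ is isotropic. The logarithms of the first two factors thus have bounded means.

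For the third factor, let $\bm u(t),\bm u'(t)\in\mathbb C^k$ be the coordinates of the projections of $\h(t),\h'(t)$ in an orthonormal basis of $\Pi(t)$ that depends only on $\Pi(t)$. Then $\|\bm\Delta\|=\|\bm u-\bm u'\|$. The sequence $\bm u$ is standard Gaussian and independent of $(\Pi,\h^\perp)$, so
\[
\sum_tI(\bm u(t);\bm u'(t))\leq I(\bm u;\bm u')\leq I(\bm u;F|\Pi,\h^\perp)\leq I(\h;F).
\]
The Donsker--Varadhan inequality states that $\E f\leq I(\bm u(t);\bm u'(t))+\log\E_\otimes2^f$, where $\E_\otimes$ is taken under the product of the two marginals. Take $f=s\log(1+\|\bm u(t)-\bm u'(t)\|^{-2})$. Since $s<k$, $\E_\otimes2^f$ is a finite constant. Therefore
\[
\sum_t\E\log(1+\|\bm\Delta(t)\|^{-2})\leq\frac{I(\h;F)}s+O(n).
\]
Lemma~\ref{lem:lin} now gives
\begin{align*}
J_U(\g_k|\g_{<k},\h)&\leq J_U(\h'|\g_{<k},\h)+J_U(\g_k|\g_{<k},\h,\h')\\
&\leq\psi_U(k-1)+\frac Ts\,I(\h;F)+O(n).
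\end{align*}
Sum over $k=s+1,\ldots,2s$. By the chain rule, the left side sums to at least $\Phi_U-J_U(\h|\g_{\leq s})$, which is at least $\Phi_U-nT\log P-O(n)$.
\end{IEEEproof}

By Fano's inequality, for $s\leq k<2s$,
\[
nTR_i\leq I\big(W_i;[\g_{\leq k}]\,\big|\,W_{<i},\Omega\big)+\psi_{W_{<i}}(k)-\psi_{W_{\leq i}}(k)+o(n).
\]
Sum over $k$ and apply Lemma~\ref{lem:compare}. Since $\varphi_{W_{<i}}(k)-\varphi_{W_{\leq i}}(k)=I(W_i;[\g_k]\,|\,[\g_{<k}],W_{<i},\Omega)$, we obtain
\[
s\,nTR_i\leq\sum_{k=s+1}^{2s}I\big(W_i;[\g_{\leq k}]\,\big|\,W_{<i},\Omega\big)+2nT\log P+T\,I(\h_i;F)+O(n).
\]
Now sum over $i$. The rows of $\bH$ are independent, so $\sum_iI(\h_i;F)\leq\Ent(F)\leq nB$. Also, $I(W;[\g_{\leq k}]|\Omega)\leq k\,nT\log P+O(n)$. Letting $n\to\infty$ and then $P\to\infty$ gives
\[
\DoF(K,\gamma)\leq\frac{3s+1}2+\frac{\gamma+2K}s.
\]
Take $s=\lceil\sqrt{2(\gamma+2K)/3}\,\rceil$. If $s\leq K/2$, this is at most $\sqrt{6(\gamma+2K)}+2$. Otherwise $\DoF(K,\gamma)\leq K<2s\leq\sqrt{6(\gamma+2K)}+2$.\hfill\IEEEQED

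\begin{thebibliography}{99}
\bibitem{Gesbert2010} D.~Gesbert, S.~Hanly, H.~Huang, S.~Shamai, O.~Simeone, and W.~Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, 2010.
\bibitem{Jindal2006} N.~Jindal, ``MIMO broadcast channels with finite-rate feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{dKG2012} P.~de Kerret and D.~Gesbert, ``Degrees of freedom of the network MIMO channel with distributed CSI,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:1108.3742.
\bibitem{dKG2014} P.~de Kerret and D.~Gesbert, ``Spatial CSIT allocation policies for network MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1302.5376.
\bibitem{Bazco2020} A.~Bazco-Nogueras, P.~de Kerret, D.~Gesbert, and N.~Gresset, ``On the degrees-of-freedom of the $K$-user distributed broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1601.07399.
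\bibitem{DJ2016} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{MAT2012} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{Maleki2010} H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference alignment,'' in \emph{Proc. IEEE ISIT}, 2011. arXiv:1009.3593.
\bibitem{Castanheira2017} D.~Castanheira, A.~Silva, and A.~Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{Nazer2012} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:0901.4379.
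\bibitem{Kang2013} M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' 2013. arXiv:1303.3100.
\bibitem{Tao2010} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.
\end{thebibliography}
\end{document}
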